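# Exact relaxation rate of the Kardar-Parisi-Zhang equation on the half-line in the bound phase

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study the Kardar-Parisi-Zhang (KPZ) equation on $x\ge0$ with boundary condition $\partial_xh|_{x=0}=A$ in the phase $A<-1/2$, where the directed polymer is bound to the wall. For the droplet initial condition we prove a reflection formula, valid at all times: the generating function is the odd sector of a Coulomb gas whose even sector is the known solution with wall parameter $-1-A$. From it we obtain every cumulant of the height at the wall, including its leading exponentially small correction and the amplitude of that correction. The decay rate is $\gamma=\frac{8}{27}|A+\frac12|^3$ for $-2\le A<-\frac12$, and $\gamma=(A+1)^2$ for $A\le-2$. We then prove that $\gamma$ is also the exact rate at which the height profile reaches its stationary state, both for the droplet and in the worst case over initial conditions supported in a given interval. The bound phase thus contains a dynamical transition at $A=-2$.**

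## 1 Introduction

The KPZ equation [1] on the half-line is

$$\partial_th=\partial_x^2h+(\partial_xh)^2+\sqrt2\,\xi,\qquad x\ge0,\qquad \partial_xh|_{x=0}=A,$$

where $\xi$ is a space-time white noise. We take the Cole-Hopf solution $h=\log Z$. Here $Z$ is the mild solution of the stochastic heat equation (SHE) $\partial_tZ=\partial_x^2Z+\sqrt2\,\xi Z$ with $(\partial_x-A)Z|_{x=0}=0$. Let $K_{t_1,t_2}(x,y)$ be the solution at $(x,t_2)$ started from $\delta_y$ at time $t_1$, and write $K_t=K_{0,t}$. This is the partition function of a directed polymer next to a wall. The shifted droplet height at the wall is

$$H(t)=\log K_t(0,0)+\frac t{12}.$$

Kardar [2] predicted that the polymer binds to the wall for $A<-1/2$. Baik and Rains [3] found the corresponding transition at zero temperature. The law of $H(t)$ was first computed for $A=+\infty$, $0$ and $-1/2$ [4–6]. Krajenbrink and Le Doussal [7] then obtained a Fredholm Pfaffian for all $A\ge-1/2$ by the replica Bethe ansatz, and conjectured Gaussian fluctuations for $A<-1/2$. The boundary bound states of that phase were analysed in [8].

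Imamura, Mucciconi and Sasamoto [9] proved the Pfaffian formula. They also continued it to $A\le-1/2$, with additional residue terms whose number grows with $|A|$ [9, Theorem 7.3], and they proved the central limit theorem in the bound phase. Das, He and Tao [10] recently proved Gaussian limits far from the wall.

Less is known about how the bound phase is approached. A Brownian motion with drift $A+\frac12$ is stationary for the height increments [11]. Barraquand and Le Doussal [12] argued that it attracts the droplet. Gu and Tao [13], who computed the mean height and bounded its variance at stationarity, record this convergence as a conjecture. Das and Zhu [14] proved its analogue for the log-gamma polymer. To our knowledge the rate of relaxation has not been determined, either for the cumulants or for the profile.

In this paper we determine that rate for every $A<-1/2$. We start from the following two theorems, stated in our units (the time variable of [9, 10, 13, 15] is $2t$). Put

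$$a=A+\tfrac12,\qquad G_a(z)=\Gamma(2z)\frac{\Gamma(a-z)}{\Gamma(a+z)},\qquad g_a(s)=\mathbb E\exp\big(-e^{H(t)-s}\big),$$

$$R(z,w)=\frac{z-w}{z+w},\qquad T(z,w)=\frac{\sin\pi(z-w)}{\sin\pi(z+w)} .$$

**Theorem 1.1** ([9, Theorem 1.3]). *Let $a>0$ and $0<c<\min(a,\frac12)$, and define*

$$\mathcal K(x,y)=\iint_{(c+i\mathbb R)^2}\frac{dz\,dw}{(2\pi i)^2}\,G_a(z)G_a(w)\,T(z,w)\,e^{t(z^3+w^3)/3-xz-yw}.$$

*Then $g_a(s)=\mathrm{Pf}(J-\mathcal L)_{L^2(s,\infty)}$, where $\mathcal L=\begin{pmatrix}\mathcal K&-\partial_y\mathcal K\\-\partial_x\mathcal K&\partial_x\partial_y\mathcal K\end{pmatrix}$.*

**Theorem 1.2** (Parekh [15, Theorem 1.1]). *Let $a\in\mathbb R$. Let $Z_{\rm Dir}$ solve the SHE with Dirichlet boundary condition and initial condition $e^{B(x)-ax}$, where $B$ is an independent standard Brownian motion. Then $K_t(0,0)$ has the same law as $\lim_{\kappa\to0}Z_{\rm Dir}(\kappa,t)/\kappa$.*

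The argument has three steps. First, we write Theorem 1.1 as a symmetric gas. At most one particle can be caught at a pole, and this gives the reflection formula. Second, we show that at large time only the terms with one and three particles matter. Third, we identify the correction to the mean height with the expectation of a nonnegative cross-ratio of the propagator. This carries the result from the wall to the whole profile. The last step refines the comparison with the stationary polymer used in [13].

## 2 Presentation of the main results

### 2.1 Finite time

Let $\varphi(z)=tz^3/3-sz$. For $0<c<\frac12$ and $\operatorname{Re}a\notin\{c,c-1,\dots\}$, set $Q_0=1$ and

$$Q_N(a,c)=\frac1{N!}\int_{(c+i\mathbb R)^N}\prod_{j=1}^N\frac{dz_j}{2\pi i}\,G_a(z_j)e^{\varphi(z_j)}\prod_{i<j}R(z_i,z_j)\,T(z_i,z_j). \tag{1}$$

**Theorem 2.1** (Reflection formula). *Let $t>0$, $s\in\mathbb R$, $a\neq0$ and $0<c<\min(|a|,\frac12)$. Then*

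$$g_a(s)=\begin{cases}\displaystyle\sum_{N\text{ even}}Q_N(a,c), & a>0,\\[3mm] \displaystyle e^{\varphi(a)}\sum_{N\text{ odd}}Q_N(-a,c), & a<0.\end{cases} \tag{2}$$

*At the critical point, $g_0(s)=\sum_{N\ge0}Q_N(0,c)$ for any $0<c<\frac12$. All these series converge absolutely.*

The first line of (2) is Theorem 1.1 rewritten. The second line is new, and it contains no residue terms however negative $A$ is. It is reminiscent of the symmetry of the Painlevé system of [3] under a change of sign of the crossover parameter.

### 2.2 Large time: the height at the wall

Fix $b=-(A+\frac12)>0$, and define $D(t)=C_b\,t^{-\alpha}e^{-\gamma t}$ by the following table, in which $\beta=2b/3$.

| Range | $\gamma$ | $\alpha$ | $C_b$ |
|---|---|---|---|
| $0<b<\frac32$ | $\frac{8}{27}b^3$ | $4$ | $\dfrac{\pi^2}{\sqrt3\,\beta^7}\Big(\dfrac{\Gamma(\beta)^2}{\Gamma(2\beta)\sin\pi\beta}\Big)^3$ |
| $b=\frac32$ | $1$ | $\frac52$ | $\dfrac3{8\sqrt\pi}$ |
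| $b>\frac32$ | $(b-\frac12)^2$ | $\frac32$ | $\dfrac{(b-\frac32)^2}{4\sqrt\pi\,(b-1)(b-\frac12)^4}$ |

The derivative $\lambda=d\gamma/db$ is continuous. The second derivative jumps at $b=\frac32$, which is $A=-2$. Let $\psi=\Gamma'/\Gamma$ and

$$M_t(q)=\frac{\Gamma(2b+2q)}{\Gamma(2b+q)}\,e^{t[(b+q)^3-b^3]/3}.$$

**Theorem 2.2.** *Let $A<-\frac12$.*

*(i) For each $\tilde\gamma<\gamma$ there are $q_0,C>0$ such that $|\mathbb Ee^{qH(t)}-M_t(q)|\le Ce^{-\tilde\gamma t}$ for all $t\ge1$ and all complex $q$ with $|q|\le q_0$.*

*(ii) For each $j\ge1$, the $j$-th cumulant of $H(t)$ satisfies, as $t\to\infty$,*

$$\kappa_j(t)=t\,\partial_b^j\Big(\frac{b^3}3\Big)+(2^j-1)\,\psi^{(j-1)}(2b)+j(-\lambda t)^{j-1}D(t)\,(1+o(1)). \tag{3}$$

In particular, the mean is $b^2t+\psi(2b)+D(t)(1+o(1))$. Up to exponentially small terms, the variance is $2bt+3\psi'(2b)$, and the cumulants of order four and higher are constant.

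**Remark.** Keeping only the ground state of the delta Bose gas and continuing in the number of replicas, as in [2, 8, 12], leads to $M_t(q)$. We do not claim this leading term as a new prediction. Theorem 2.2 proves that the continuation is correct and gives its exact error.

### 2.3 Large time: the profile

For a positive initial measure $\nu$, let $h^\nu(x,t)=\log\int K_t(x,y)\,\nu(dy)$ and

$$U_t^\nu(x)=h^\nu(x,t)-h^\nu(0,t).$$

All initial conditions are driven by the same noise. Let $\rho(dy)=e^{B(y)-by}dy$, with $B$ a Brownian motion independent of $\xi$. By [11], the process $U_t^\rho(x)$ has the law of $B(x)-bx$ for every $t$.

**Theorem 2.3.** *Let $A<-\frac12$ and $x,y,L>0$. As $t\to\infty$, each of the following quantities equals $e^{-\gamma t+o(t)}$:*

1. $\mathbb E\,|U_t^{\delta_y}(x)-U_t^{\delta_0}(x)|$;
2. *the 1-Wasserstein distance between the law of $U_t^{\delta_0}(x)$ and the Gaussian law with mean $-bx$ and variance $x$;*
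3. $\mathbb E\,\sup_\nu\sup_{0\le x\le L}|U_t^\nu(x)-U_t^\rho(x)|$, *where $\nu$ ranges over all nonzero finite positive measures on $[0,L]$.*

The lower bound in item 2 shows that no other coupling with the stationary state converges faster.

**Remark.** The transition has a heuristic explanation, which the proofs do not use. The $p$-th moment of the ratio of an unbound to a bound partition function should behave like $e^{tp^3/12}M_t(-p)$. Contributions to a bounded observable are estimated by optimizing over $p\le1$. The optimum $p=2b/3$ reaches the constraint at $b=3/2$.

## 3 Derivation of the reflection formula

Constants $C$ may change from line to line. We write $y_j=\operatorname{Im}z_j$.

### 3.1 From the Fredholm Pfaffian to a gas

Schur's identity [16] states that $\prod_{i<j}R(z_i,z_j)=\mathrm{Pf}[R(z_i,z_j)]$ for even $N$. For odd $N$ it holds with the matrix bordered by a last column of ones. The same is true for $T$, because $T(z,w)=R(\tan\pi z,\tan\pi w)$.

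Let $P$ be $R$ or $T$, let $F$ be antisymmetric in $N$ variables, and put $n=\lfloor N/2\rfloor$. Expanding the Pfaffian gives, on any permutation-invariant domain,

$$\frac1{N!}\int F\prod_{i<j}P(z_i,z_j)=\frac1{2^nn!}\int F\prod_{j=1}^nP(z_{2j-1},z_{2j}). \tag{4}$$

We next check convergence. On the contours, Stirling's formula gives $|G_a(c+iy)|\le Ce^{C|y|}$, locally uniformly in $a$. Also $|e^{\varphi(c+iy)}|=e^{\varphi(c)-tcy^2}$. The entries of both Pfaffians are at most $Ce^{C|y_i|+C|y_j|}$. By Hadamard's inequality, each Pfaffian is at most

$$C^N(N+1)^{(N+1)/4}\prod_je^{C|y_j|}. \tag{5}$$

Hence $|Q_N|\le C^N(N+1)^{(N+1)/2}/N!$. The sums over $N$ therefore converge absolutely and are analytic in $a$. The Gaussian decay also justifies the contour shifts below.

Now take the term of order $n$ in the series of Theorem 1.1. By multilinearity,

$$\mathrm{Pf}[\mathcal L(x_i,x_j)]=\int\prod_{i=1}^{2n}\frac{dz_i}{2\pi i}G_a(z_i)e^{tz_i^3/3}\prod_{j=1}^nz_{2j}\,e^{-(z_{2j-1}+z_{2j})x_j}\prod_{i<j}T(z_i,z_j).$$

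Multiply by $(-1)^n/n!$ and integrate each $x_j$ over $(s,\infty)$. This turns $e^{tz_i^3/3}$ into $e^{\varphi(z_i)}$ and leaves the factors $-z_{2j}/(z_{2j-1}+z_{2j})$. By antisymmetry each such factor can be replaced by $\frac12R(z_{2j-1},z_{2j})$. By (4) the result is $Q_{2n}(a,c)$. This proves the first line of (2).

### 3.2 Crossing the pole

**Lemma 3.1.** *For $0<c_1<a<c<\frac12$ and $N\ge1$,*

$$Q_N(a,c_1)=Q_N(a,c)+e^{\varphi(a)}\,Q_{N-1}(-a,c). \tag{6}$$

*Proof.* Move the contours from $c_1$ to $c$, one at a time. The interaction has no poles, since $0<\operatorname{Re}(z_i+z_j)<1$ throughout. The only pole met is that of $G_a$ at $z=a$. Its residue is $-1$, so it contributes $+e^{\varphi(a)}$.

Once a variable is fixed at $a$, Euler's reflection formula shows that each remaining variable carries the weight

$$G_a(z)\,R(a,z)\,T(a,z)=G_{-a}(z).$$

The function $G_{-a}$ has no pole in $c_1\le\operatorname{Re}z\le c$. No second residue can therefore occur, and the remaining contours may all be placed at $c$. There are $N$ choices for the fixed variable, which gives (6). ∎

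### 3.3 Continuation to the bound phase

Write $\mathcal E(a,c)$ and $\mathcal O(a,c)$ for the sums of $Q_N(a,c)$ over even and odd $N$. Lemma 3.1 gives, for $0<a<c<\frac12$,

$$g_a(s)=\mathcal E(a,c)+e^{\varphi(a)}\mathcal O(-a,c). \tag{7}$$

The right side is analytic in the strip $|\operatorname{Re}a|<c$. By Lemma A.1 the left side extends to an entire function of $a$. So (7) holds for $-c<a<c$, and this includes the claim for $a=0$.

Take $a=-b$ with $0<c_1<b<c$. Since $\varphi$ is odd, (7) and then (6) give

$$g_{-b}(s)=e^{-\varphi(b)}\big[\mathcal O(b,c)+e^{\varphi(b)}\mathcal E(-b,c)\big]=e^{-\varphi(b)}\,\mathcal O(b,c_1).$$

Both ends of this identity are analytic in $\operatorname{Re}b>c_1$, so it holds for every $b>c_1$. This proves Theorem 2.1. ∎

## 4 Large time limit at the wall

From now on $b>0$ is fixed, $t\ge1$, $g=g_{-b}$ and $G=G_b$. Constants do not depend on $t$ or $s$. Put

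$$c_*=\min\Big(\frac b3,\frac12\Big),\qquad u_*=b-2c_*\ge c_* .$$

Direct substitution gives $\lambda=b^2-u_*^2$ and

$$\varphi(u_*)-\varphi(b)+2\varphi(c_*)=-\gamma t\qquad\text{for all }s. \tag{8}$$

### 4.1 Reduction to one and three particles

Apply (4) with $P=T$ to (2), and call the unpaired variable $z_0$. Then $g=\sum_{n\ge0}g^{(n)}$, where

$$g^{(n)}(s)=\frac{e^{-\varphi(b)}}{2^nn!}\int\prod_{i=0}^{2n}\frac{dz_i}{2\pi i}G(z_i)e^{\varphi(z_i)}\prod_{j=1}^nT(z_{2j-1},z_{2j})\prod_{0\le i<j\le2n}R(z_i,z_j). \tag{9}$$

The variable $z_0$ enters no factor $T$. Its contour can therefore be any line $\operatorname{Re}z_0=u\in(0,b)$, while the other variables lie on $\operatorname{Re}z=c\in(0,\min(b,\frac12))$. The bound (5), applied to the product of the $R$'s, gives

$$|g^{(n)}(s)|\le\varepsilon_n\exp\{\varphi(u)-\varphi(b)+2n\varphi(c)\}. \tag{10}$$

Here $\varepsilon_n=C^{n+1}(2n+2)^{(n+1)/2}/n!$ is summable, and $C$ depends only on $b,u,c$.

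**Proposition 4.1.** *There are $\epsilon,\sigma_0,C>0$ such that, for all real $s$,*

$$|g(s)-g^{(0)}(s)-g^{(1)}(s)|\le Ce^{-(\gamma+\epsilon)t-\epsilon|s-\sigma_0t|}.$$

*Proof.* Let $u_0=c_*/\sqrt3$ and $\sigma_1=u_0^2$. At $s=\sigma_1t$ we have $\varphi(c_*)=0$, so (8) gives $\varphi(u_*)-\varphi(b)=-\gamma t$. For this $s$, the function $\varphi$ has its strict minimum on $(0,\infty)$ at $u_0<u_*$. We can therefore choose $\sigma_0>\sigma_1$ and $\epsilon_0>0$ such that

$$\varphi(u_0)-\varphi(b)\le-(\gamma+\epsilon_0)t\qquad\text{at }s=s_0:=\sigma_0t. \tag{11}$$

Take $c=c_*-\delta$ with $\delta>0$ small. For $s\ge s_0$,

$$\varphi(c)\le-c(\sigma_0-\sigma_1)t-c(s-s_0)<0,\qquad \varphi(c)\le\varphi(c_*)+\delta s .$$

*The range $s\ge s_0$.* Use (10) with $u=u_*$. By (8), the exponent for each $n\ge2$ is at most

$$-\gamma t+2\delta s+2\varphi(c)\le-\big[\gamma+2c(\sigma_0-\sigma_1)-2\delta\sigma_0\big]t-2(c-\delta)(s-s_0).$$

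For small $\delta$, summing over $n\ge2$ gives the claim.

*The range $s\le s_0$.* Use (10) with $u=u_0$. For $n=0,1$ the exponent is affine in $s$, with slope $b-u_0-2nc>0$. At $s_0$ it is at most $-(\gamma+\epsilon_0)t$, by (11). So $g^{(0)}$ and $g^{(1)}$ each satisfy the claimed bound.

Summing (10) at $s_0$, and using that $g$ is increasing, we get $g(s)\le g(s_0)\le Ce^{-(\gamma+\epsilon_0)t}$. Lemma B.1 gives the second bound $g(s)\le e^s\,\mathbb Ee^{-H}\le e^{Ct+s-s_0}$. A weighted geometric mean of these two bounds, with a small weight on the second, shows that $g$ also satisfies the claimed bound. ∎

### 4.2 The moment generating function

For $-b<\operatorname{Re}q<0$, Fubini's theorem and Laplace inversion in $z_0$ give

$$\int_{\mathbb R}e^{qs}g(s)\,ds=\Gamma(-q)\,\mathbb Ee^{qH},\qquad\int_{\mathbb R}e^{qs}g^{(0)}(s)\,ds=\Gamma(-q)\,M_t(q).$$

To bound $g^{(1)}$, use (10) with $c=c_*-\delta$. Choose $u=u_*+3\delta$ for $s>0$ and $u=u_*+\delta$ for $s\le0$. For small $\delta$ this gives

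$$|g^{(1)}(s)|\le C_\delta\,e^{-(\gamma-C\delta)t-\delta|s|}. \tag{12}$$

Hence $I(t,q):=-\int e^{qs}g^{(1)}(s)\,ds$ is analytic near $q=0$. By Lemma B.1, $\mathbb Ee^{qH}$ is entire in $q$. Proposition 4.1 and analytic continuation then give, uniformly on a small disc around $q=0$ and with a smaller $\epsilon>0$,

$$\mathbb Ee^{qH}=M_t(q)-\frac{I(t,q)}{\Gamma(-q)}+O\big(e^{-(\gamma+\epsilon)t}\big). \tag{13}$$

Together with (12), this proves Theorem 2.2(i).

We now compute $I$. The integration over $s$ in (9) sets $z_0=b+q-z_1-z_2$. The two contours used for (12) justify exchanging the integrals. Writing $z_{1,2}=p/2\pm ik$ and $u=b+q-p$, we find

$$I(t,q)=\int\frac{dp}{2\pi i}\int_{\mathbb R}\frac{dk}{2\pi}\,\frac{k\sinh2\pi k}{p\sin\pi p}\,\frac{(u-\frac p2)^2+k^2}{(u+\frac p2)^2+k^2}\,G(u)\,G(\tfrac p2+ik)\,G(\tfrac p2-ik)\,e^{t\left[\frac{u^3-b^3}3+\frac{p^3}{12}-pk^2\right]}. \tag{14}$$

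The $p$ contour is vertical, with $0<\operatorname{Re}p<1$ and $0<\operatorname{Re}u<b$.

### 4.3 Saddle point against pole

**Proposition 4.2.** *As $t\to\infty$, $I(t,\theta/t)/D(t)\to e^{\theta u_*^2}$ uniformly for $|\theta|\le1$. Moreover $\partial_t^2I(t,0)/D(t)\to\gamma^2$.*

*Proof.* Let $q=\theta/t$ and $f(p)=\frac13[(b-p)^3-b^3]+\frac{p^3}{12}$. The exponent in (14) equals

$$t[f(p)-pk^2]+\theta(b-p)^2+O\big((1+|p|)/t\big).$$

The function $f$ decreases on $(0,2b/3]$, and $f''(p)=2b-\frac32p$. On a vertical line $p=p_1+i\eta$,

$$\operatorname{Re}[f(p)-pk^2]=f(p_1)-\tfrac12f''(p_1)\,\eta^2-p_1k^2. \tag{15}$$

This Gaussian decay dominates the prefactors, which grow at most exponentially. The three cases depend on the position of the saddle point $2b/3$ relative to the pole at $p=1$.

*Case $b<3/2$.* Move the contour so that $z_j=(b+q)/3+iy_j$ for $j=0,1,2$, with $y_0+y_1+y_2=0$. This domain is permutation invariant, so (4) restores the symmetric form:

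$$I=-\frac{e^{t[(b+q)^3/27-b^3/3]}}{6}\int\frac{dy_1dy_2}{(2\pi)^2}\prod_jG(z_j)\,e^{-t\frac{b+q}3y_j^2-\frac{it}3y_j^3}\prod_{i<j}R(z_i,z_j)T(z_i,z_j).$$

Each factor $RT$ is bounded by $C(y_i-y_j)^2e^{C|y_i|+C|y_j|}$. As $y\to0$ and $q\to0$, it is equivalent to $-\pi(y_i-y_j)^2/(\beta\sin\pi\beta)$. Also $G(b/3)=\Gamma(\beta)^2/\Gamma(2\beta)$.

In polar coordinates $(r,\phi)$ on the plane $\sum y_j=0$, we have $\prod_{i<j}(y_i-y_j)^2=\frac12r^6\sin^23\phi$ and $dy_1dy_2=r\,dr\,d\phi/\sqrt3$. Hence

$$\int dy_1dy_2\prod_{i<j}(y_i-y_j)^2\,e^{-\frac{t\beta}2\sum y_j^2}=\frac{\sqrt3\,\pi}2\Big(\frac{t\beta}2\Big)^{-4}.$$

Rescaling $y$ by $t^{-1/2}$ and using dominated convergence gives

$$I\sim\frac{e^{-\gamma t+\theta b^2/9}}{24\pi^2}\Big(\frac{\pi\,\Gamma(\beta)^2}{\beta\,\Gamma(2\beta)\sin\pi\beta}\Big)^3\frac{\sqrt3\,\pi}2\Big(\frac{t\beta}2\Big)^{-4}=D(t)\,e^{\theta u_*^2}.$$

*Case $b>3/2$.* Move the $p$ contour to $p_1\in(1,\min(2,2b/3))$. The only pole crossed is $p=1$. By (15), the new integral is $O(e^{tf(p_1)})$, and $f(p_1)<f(1)=-\gamma$. For the residue we use

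$$G(b-1)=\frac1{2b-2},\qquad G(\tfrac12+ik)\,G(\tfrac12-ik)=\frac{2\pi k}{\sinh2\pi k}\,\frac1{(b-\frac12)^2+k^2}.$$

This gives

$$I\sim\frac{e^{-\gamma t+\theta(b-1)^2}}{2b-2}\int_{\mathbb R}\frac{dk}\pi\,\frac{k^2\,[(b-\frac32)^2+k^2]}{[(b-\frac12)^2+k^2]^2}\,e^{-tk^2}\sim D(t)\,e^{\theta u_*^2}.$$

*Case $b=3/2$.* Put $p=1-\zeta/\sqrt t$ with $\operatorname{Re}\zeta=1$, and $k=\kappa/\sqrt t$. On this contour $|\sin\pi p|^{-1}\le C\sqrt t$. The product $k\sinh(2\pi k)\,[(u-\frac p2)^2+k^2]$ is at most $t^{-2}$ times a polynomial in $|\zeta|,|\kappa|$ times $e^{2\pi|\kappa|}$. With (15), dominated convergence applies. Since $G(\frac12)=1$ and $f''(1)=\frac32$,

$$t^{5/2}e^{t-\theta/4}\,I\longrightarrow\int_{1+i\mathbb R}\frac{d\zeta}{2\pi i}\int_{\mathbb R}\frac{d\kappa}\pi\,\frac{\kappa^2(\frac94\zeta^2+\kappa^2)}\zeta\,e^{\frac34\zeta^2-\kappa^2}=\frac3{8\sqrt\pi}.$$

Here we used $\int\zeta e^{3\zeta^2/4}\frac{d\zeta}{2\pi i}=0$ and $\int\zeta^{-1}e^{3\zeta^2/4}\frac{d\zeta}{2\pi i}=\frac12$.

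Finally, applying $\partial_t^2$ to (14) at $q=0$ multiplies the integrand by the square of the bracket in the exponent. This is a polynomial, symmetric in $z_0,z_1,z_2$, which equals $\gamma^2$ at the point where the integral concentrates. The three computations therefore go through with an extra factor $\gamma^2$. ∎

### 4.4 The cumulants

We have $-1/\Gamma(-q)\sim q$ as $q\to0$, and $M_t(\theta/t)\to e^{\theta b^2}$. By (13) and Proposition 4.2, uniformly for $|\theta|\le1$,

$$\log\mathbb Ee^{\theta H/t}-\log M_t(\theta/t)=\frac{D(t)}t\big(\theta e^{-\lambda\theta}+o(1)\big).$$

Cauchy's formula allows us to differentiate $j$ times at $\theta=0$. Multiplying by $t^j$ gives (3), which completes the proof of Theorem 2.2. ∎

For later use, put $v=b^2-\frac1{12}$ and $\Delta(t)=\mathbb E\log K_t(0,0)-vt-\psi(2b)$. Differentiating (13) at $q=0$ gives

$$\Delta(t)=I(t,0)+O\big(e^{-(\gamma+\epsilon)t}\big)\sim D(t). \tag{16}$$

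## 5 From the wall to the whole profile

This section uses properties (P1)–(P3) of the propagator, which are listed in Appendix B.

### 5.1 The correction to the mean as a cross-ratio

For positive measures $\mu,\nu$, let $\langle\mu,K_t\nu\rangle=\iint\mu(dx)K_t(x,y)\nu(dy)$ and

$$d_t(\mu,\nu)=\log\frac{\langle\mu,K_t\nu\rangle\,K_t(0,0)}{\langle\mu,K_t\delta_0\rangle\,\langle\delta_0,K_t\nu\rangle}.$$

Then $d_t(\delta_x,\nu)=U_t^\nu(x)-U_t^{\delta_0}(x)$. By (P2), the function $r(x,y)=e^{d_t(\delta_x,\delta_y)}$ is at least 1 and is nondecreasing in each variable. Moreover,

$$e^{d_t(\mu,\nu)}=\iint r(x,y)\,\hat\mu(dx)\,\hat\nu(dy), \tag{17}$$

where $\hat\mu$ and $\hat\nu$ are the probability measures proportional to $K_t(x,0)\mu(dx)$ and $K_t(0,y)\nu(dy)$. In particular $d_t\ge0$.

**Lemma 5.1.** *If $\rho'$ is an independent copy of $\rho$, then $\mathbb E\,d_t(\rho',\rho)=\Delta(t)$.*

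*Proof.* By (P3) and time reversal, the logarithm of each factor in the denominator has mean $vt$. By stationarity, the ratio $\langle\rho',K_t\rho\rangle/\langle\delta_0,K_t\rho\rangle$ has the law of $\int_0^\infty e^{\sqrt2B(x)-2bx}dx$. Dufresne's identity [17] says that this integral is the inverse of a Gamma variable of shape $2b$, so its logarithm has mean $-\psi(2b)$. Adding the four terms gives $\Delta(t)$. ∎

### 5.2 Upper bounds

Fix $x,y>0$ and set

$$X=d_t(\delta_x,\delta_y),\qquad Y=d_t(\delta_x,\rho),\qquad W=d_t(\rho',\rho),$$

$$\omega=\hat\rho([y,\infty)),\qquad\omega'=\hat\rho'([x,\infty)).$$

Monotonicity of $r$ and (17) give $e^Y\ge1-\omega+\omega e^X$, and likewise $e^W\ge1-\omega'+\omega'e^Y$. By concavity of the logarithm,

$$Y\ge\omega X,\qquad W\ge\omega'Y. \tag{18}$$

We claim that every negative moment of $\omega$ and $\omega'$ is bounded uniformly in $t\ge1$. By (P2), the ratio

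$$\frac{K_t(0,w)}{K_1(0,w)}=\int_0^\infty K_{1,t}(0,w')\,\frac{K_1(w',w)}{K_1(0,w)}\,dw'$$

is nondecreasing in $w$. Consequently

$$\frac1\omega\le1+\frac{\int_0^yK_1(0,w)\,\rho(dw)}{\int_y^{y+1}K_1(0,w)\,\rho(dw)}.$$

The right side does not depend on $t$. It has moments of all orders, by Jensen's inequality and Lemma B.1. Time reversal gives the claim for $\omega'$.

Lemma B.1 and stationarity also give $\|X\|_2,\|Y\|_2\le e^{Ct}$. For $0<\eta<1$, Hölder's inequality then yields

$$\mathbb EX\le(\mathbb E\,\omega X)^{1-\eta}\big(\mathbb E\,X\omega^{-(1-\eta)/\eta}\big)^\eta\le C_\eta\,e^{C\eta t}\,(\mathbb EY)^{1-\eta}, \tag{19}$$

with $C$ independent of $\eta$. In the same way, $\mathbb EY\le C_\eta e^{C\eta t}(\mathbb EW)^{1-\eta}$. By Lemma 5.1 and (16), $\mathbb EW\sim D(t)$. Letting $\eta\to0$, we conclude that $\mathbb EX$ and $\mathbb EY$ are both at most $e^{-\gamma t+o(t)}$.

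### 5.3 Lower bounds

We compare $\delta_0$ with droplets of very small age $\tau=t^{-2}$. Let

$$\mu(dw)=K_{t,t+\tau}(0,w)\,dw,\qquad\nu(dw')=K_{-\tau,0}(w',0)\,dw' .$$

By the Chapman-Kolmogorov identity, every factor in $d_t(\mu,\nu)$ is a wall-to-wall partition function. Thus

$$\mathbb E\,d_t(\mu,\nu)=\Delta(t+2\tau)-2\Delta(t+\tau)+\Delta(t)\sim\gamma^2t^{-4}D(t). \tag{20}$$

The equivalence follows from Proposition 4.2, because the error in (16) is exponentially smaller than $t^{-4}D(t)$.

Split the integral (17) into the rectangle $[0,x]\times[0,y]$ and its complement $\Omega$. Since $r(x,y)\ge1$, we obtain $d_t(\mu,\nu)\le X+\mathcal R$, where

$$\mathcal R=\frac{K_t(0,0)\iint_\Omega\mu(dw)\,K_t(w,w')\,\nu(dw')}{K_{0,t+\tau}(0,0)\,K_{-\tau,t}(0,0)} .$$

Apply Hölder's inequality to the four factors of $\mathcal R$. For the double integral, use Minkowski's inequality and the independence of $\mu$, $K_t$ and $\nu$. Lemma B.1 then gives

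$$\mathbb E\mathcal R\le e^{Ct}\,e^{-\min(x,y)^2/(4\tau)}=e^{Ct-\min(x,y)^2t^2/4}.$$

This is negligible compared with (20). Hence $\mathbb EX\ge\frac12\gamma^2t^{-4}D(t)$ for large $t$. By (19), it follows that $\mathbb EY\ge e^{-\gamma t-o(t)}$.

### 5.4 Proof of Theorem 2.3

We have shown that $\mathbb EX$ and $\mathbb EY$ both equal $e^{-\gamma t+o(t)}$. Item 1 is $\mathbb EX$.

For item 2, note that $Y=U_t^\rho(x)-U_t^{\delta_0}(x)\ge0$. The Wasserstein distance is at most $\mathbb E|Y|$ and at least the difference of the means. Both are equal to $\mathbb EY$.

For item 3, let $\nu$ be supported on $[0,L]$ and let $x\le L$. By (17) and monotonicity,

$$|U_t^\nu(x)-U_t^\rho(x)|\le d_t(\delta_L,\delta_L)+d_t(\delta_L,\rho).$$

This gives the upper bound. The choice $\nu=\delta_0$, $x=L$ gives the lower bound. ∎

## 6 Conclusion

The two phases of the half-line KPZ equation with droplet initial condition are the even and odd sectors of a single gas. In the bound phase, the one-particle term gives the moment generating function up to an exponentially small error. The three-particle term gives that error exactly, and its decay rate is also the relaxation rate of the profile. At $A=-2$ a saddle point meets a pole. There the rate is non-analytic, and the power-law prefactor changes from $t^{-4}$ to $t^{-3/2}$.

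Our results are for fixed $A$. For the profile we have determined the exponential rate but not the amplitude. We have not treated initial conditions with unbounded support, such as the flat one, whose rate may be different.

## Appendix A. Analyticity in the wall parameter

**Lemma A.1.** *For fixed $t$ and $s$, the function $a\mapsto g_a(s)$ extends from $\mathbb R$ to an entire function.*

*Proof.* Let $\varsigma=e^{t/12-s}$. Let $K^{\rm D}_t\ge0$ be the Dirichlet propagator [10, Section 2], so that

$$Z_{\rm Dir}(\kappa,t)=\int_0^\infty K_t^{\rm D}(\kappa,x)\,e^{B(x)-ax}dx .$$

Its mean is the Dirichlet heat kernel. Hence $\kappa^{-1}\mathbb EK_t^{\rm D}(\kappa,x)\le Cxe^{-(x-\kappa)^2/4t}$ for $0<\kappa\le1$. For integers $L\ge0$, define

$$V_L=\exp\Big(-\frac\varsigma\kappa\int_0^LK_t^{\rm D}(\kappa,x)\,e^{B(x)}dx\Big),\qquad F_{\kappa,L}(a)=\mathbb E\big[V_L\,e^{-aB(L)-a^2L/2}\big].$$

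Each $F_{\kappa,L}$ is entire. For real $a$, the Cameron-Martin theorem shows that $F_{\kappa,L}(a)\to\mathbb Ee^{-\varsigma Z_{\rm Dir}(\kappa,t)/\kappa}$ as $L\to\infty$.

The exponential factor is a martingale in $L$ for complex $a$ as well. Therefore

$$|F_{\kappa,L+1}(a)-F_{\kappa,L}(a)|\le\frac\varsigma\kappa\int_L^{L+1}\mathbb EK_t^{\rm D}(\kappa,x)\;\mathbb E\big|e^{B(x)-aB(L+1)-a^2(L+1)/2}\big|\,dx\le Ce^{CL-L^2/8t},$$

uniformly for $\kappa\le1$ and for $a$ in a compact set. So $F_\kappa=\lim_LF_{\kappa,L}$ is entire, and it is locally bounded uniformly in $\kappa$. By Theorem 1.2, $F_\kappa(a)\to g_a(s)$ for real $a$ as $\kappa\to0$. Vitali's theorem completes the proof. ∎

## Appendix B. Properties of the propagator

We use the following facts.

**(P1)** The propagator is continuous and strictly positive, and it satisfies the Chapman-Kolmogorov identity. It is stationary in time and independent over disjoint time intervals. The processes $K_t(x,y)$ and $K_t(y,x)$ have the same law. See [13, Section 2]. The last two statements are also immediate from the chaos expansion.

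**(P2)** Almost surely, $K_t(x,y)K_t(x',y')\ge K_t(x,y')K_t(x',y)$ for all $x\le x'$ and $y\le y'$. For the half-space log-gamma polymer this is the Lindström-Gessel-Viennot inequality. It passes to the SHE by the joint convergence of partition functions proved in [10, Theorem 2.1], and it holds at all points simultaneously by continuity.

**(P3)** The process $U_t^\rho$ has the law of $B(x)-bx$ [11]. Moreover $\mathbb E\,h^\rho(0,t)=vt$ [13, Theorem 1.4].

Moment bounds of the following kind are known, see [13, Section 2]. We prove the form that we need. Let $\mathsf p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.

**Lemma B.1.** *Let $A\le0$ and $\ell\ge2$. For $0<t\le2$ and $x,y\ge0$,*

$$\|K_t(x,y)\|_\ell\le C\,\mathsf p_t(x-y),\qquad\|K_t(x,y)^{-1}\|_\ell\le C/\mathsf p_t(x-y).$$

*For $t\ge1$ and fixed $L$,*

$$\sup_{x,y\ge0}\|K_t(x,y)\|_\ell\le e^{Ct},\qquad\sup_{x,y\le L}\|K_t(x,y)^{-1}\|_\ell\le e^{Ct}.$$

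*Proof.* For $t\le2$, the Robin heat kernel lies between $\mathsf p_t(x-y)$ and $C\mathsf p_t(x-y)$ [13, Section 2.1]. Let $K^{[\sigma]}$ be the propagator with the noise multiplied by $\sigma\ge1$. It is positive, by diffusive scaling. Comparing its chaos expansion term by term with that on the full line gives

$$\mathsf p_t(x-y)\le\mathbb EK_t^{[\sigma]}(x,y)\le\|K_t^{[\sigma]}(x,y)\|_2\le C_\sigma\,\mathsf p_t(x-y).$$

The propagator $K$ is the image of $K^{[\sigma]}$ under the Ornstein-Uhlenbeck operator that multiplies the $n$-th chaos by $\sigma^{-n}$. Take $\sigma^2=2(1+\ell)$. Nelson's hypercontractivity [18] gives $\|K\|_\ell\le\|K^{[\sigma]}\|_2$. Borell's reverse hypercontractivity [19], followed by Hölder's inequality, gives

$$\|K^{-1}\|_\ell^{-1}\ge\big(\mathbb E\sqrt{K^{[\sigma]}}\big)^2\ge\frac{(\mathbb EK^{[\sigma]})^3}{\mathbb E[(K^{[\sigma]})^2]}.$$

This proves the bounds for $t\le2$.

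For $t\ge1$, cut $[0,t]$ into $\lfloor t\rfloor$ intervals with lengths in $[1,2]$, and apply the Chapman-Kolmogorov identity. Minkowski's inequality and independence give the bound on positive moments. For negative moments, restrict all intermediate points to $[0,1]$ and apply Jensen's inequality to $u\mapsto u^{-\ell}$. The expectation then factorizes into $\lfloor t\rfloor$ bounded terms. ∎
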